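\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\pp{\mathfrak{p}}
\def\qq{\mathfrak{q}}

\begin{document}

\title[The free $f$-ring on two generators]{Constructing orderings and the free $f$-ring on two generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider totally ordered commutative rings, possibly with nilpotents, which are quotients of a regular ring $A$. When $A$ has dimension at most 2 we read a sequence of jumping polynomials off the ordering, and use it to construct a point of the real spectrum of $A$ inducing that ordering. It follows that every totally ordered commutative ring with unit generated by two elements is formally real. Together with a theorem of Mah\'e, this shows that the free commutative real $f$-algebra with unit on $n$ generators is the algebra of piecewise polynomial functions on $\RR^n$ if and only if $n\le 2$. This completes the answer to the question of Birkhoff and Pierce about that free algebra.
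\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a question that goes back to Birkhoff and Pierce \cite{BP}: is the free real $f$-algebra on $n$ generators the algebra $PW(\RR^n)$ of continuous piecewise polynomial functions on $\RR^n$? All our rings are commutative and have a unit, and an \emph{ordered ring} is a nonzero totally ordered ring. An \emph{$f$-ring} is a lattice-ordered ring that embeds in a product of ordered rings. There is a natural map
$$
\Phi_n:F_{\RR}(n)\longrightarrow PW(\RR^n)
$$
defined on the free $f$-algebra, so the question has two halves. The history of both is told by Madden in \cite{Mad}.

The surjectivity of $\Phi_n$ is what is now called the Pierce--Birkhoff conjecture. Mah\'e proved it for $n\le 2$ in \cite{Mah}. His theorem was extended to ordered fields by Delzell \cite{Del}, to smooth surfaces by Wagner \cite{Wag}, and to all regular rings of dimension 2 by Lucas, Madden, Schaub and Spivakovsky \cite{LMSS}. Lai, Lim and Ren \cite{LLR} have recently disproved the conjecture; they give an example with $n=30$ and report others down to $n=5$. We prove nothing new about surjectivity.

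The injectivity of $\Phi_n$ means that every identity in $n$ variables between $+,\cdot,\vee,\wedge$ which is true in $\RR$ follows from the axioms of $f$-algebras. An $f$-ring satisfying all the identities of ordered fields is called \emph{formally real}. Henriksen and Isbell \cite{HI} found an ordered algebra with nine generators that is not formally real, and the subject was pursued by Isbell in \cite{Isb}. The closest earlier work is that of Evans, Konikoff, Madden, Mathis and Whipple \cite{EKMMW} on totally ordered commutative monoids. They show that such a monoid with two generators is a quotient of an ordered free monoid, and that this fails for three generators. The failure passes to monoid algebras, so $\Phi_n$ is not injective for $n\ge 3$. The positive result does not pass to rings in the same way. An ordered ring with two generators has to assign a sign and a size to every polynomial, and the monoid of these sizes can need arbitrarily many generators. To our knowledge the case $n=2$ has remained open.

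We settle this case by proving the following statement, see Theorem \ref{main}.

{\it Let $A$ be a regular ring of dimension at most 2 and let $T$ be an ordered ring which is a quotient of $A$. Then there is a prime ideal of $A$ and an ordering of its residue field in which every element of $A$ that is positive in $T$ is positive.}

In particular, $\Phi_2$ is injective, and $\Phi_n$ is an isomorphism exactly when $n\le 2$. Injectivity for two generators also holds with $\ZZ$ or any ordered field in place of $\RR$.

The method is taken from Kashcheyeva's paper \cite{Kas}. There, a valuation gives rise to \emph{jumping polynomials}, each recording a cancellation among the previous ones. In the other direction, polynomials with prescribed values and residues define a valuation, through the expansion of an arbitrary polynomial in terms of them. Both constructions descend from the key polynomials of MacLane \cite{MacL}; see also \cite{FJ} and \cite{Vaq}, and \cite{LMSS} for their use in real spectra. We run the two directions one after the other, starting from an ordered ring $T$ in place of a valuation. When $T$ is a quotient of $\RR[x,y]$ in which $x,y$ are nilpotent, the polynomials can be chosen to satisfy the binomial recursion
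$$
P_{i+1}=\pm(P_i^{q_i}-\lambda_iu_i),
$$
where $u_i$ has smaller degree in $y$ than $P_i$ and has the same size as $P_i^{q_i}$. The difficulty is that $T$ has nilpotents, so an inequality may collapse to $0=0$ when it is multiplied by another one. Hence it is not clear that the comparisons made by $T$ come from any value of $P_i$. They do because $P_i$ lies beyond the conductor of the curve $P_i=0$. This allows us to divide inequalities where one would normally multiply them.

In section \ref{construction} we construct the jumping polynomials of $T$, together with a decreasing sequence of discs. Section \ref{preliminaries} collects the facts about discs that we use, and in section \ref{properties} we show that the construction ends with a point inducing the ordering of $T$. The main theorem and its consequences for free $f$-rings are proved in section \ref{lifting}. In section \ref{main_example} we show that the theorem fails in dimension 3, even when the convex ideals of $T$ are the valuation ideals of a real curve. Section \ref{examples} illustrates the construction and the need for the other hypotheses.

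\section{Construction of jumping polynomials}\label{construction}

In sections \ref{construction}--\ref{properties} we fix a field $k$, the ring $R=k[[x]][y]$ and an ordered ring $T=R/I$ in which $x$ and $y$ are nilpotent and $x\ge 0$. The field $k$ is ordered as a subring of $T$. An element of $R$ and its image in $T$ are denoted by the same letter. Degrees and derivatives are taken with respect to $y$. For $a,b\in T$ we write
\begin{align*}
a\in O(b)&\quad\text{if } |a|\le N|b| \text{ for some } N\in\ZZ_{>0},\\
a\in o(b)&\quad\text{if } N|a|\le |b| \text{ for all } N\in\ZZ_{>0}.
\end{align*}
Note that $0\in o(0)$.

Order $K=k((x))$ so that $0<x<a$ for all positive $a\in k$, and put $\kappa=|K|=|R|$. Let $\Omega$ be a $\kappa^+$-saturated real closed field containing the ordered field $K$, and let $C=\Omega[\sqrt{-1}]$. For $z,z'\in C$ we write $z\prec z'$ if $N|z|<|z'|$ for all $N\in\ZZ_{>0}$, and $z\approx z'$ if $z-z'\prec z'$. Let $\nu$ be the valuation of $C$ for which $\nu(z)>\nu(z')$ means $z\prec z'$. Its value group $\Gamma=\nu(\Omega^*)$ is divisible. If $\nu(z)\ge0$ we denote the residue of $z$ by $\st(z)\in\mathbb{C}$. For $f\in R$ and $\zeta\in C$, the result of substituting $\zeta$ for $y$ is written $f(\zeta)$.

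A \emph{disc} is a set of the form
$$
D(\theta,B)=\{\zeta\in C\mid \nu(\zeta-\theta)>b\text{ for all }b\in B\},
$$
where $\theta\in\Omega$, $B\subset\Gamma$ and $|B|\le\kappa$. Any point of the disc that lies in $\Omega$ can be used as its center $\theta$. We use saturation only through the following three consequences.
\begin{itemize}
\item[(S1)] If $\Gamma_1,\Gamma_2\subset\Gamma$ have cardinality at most $\kappa$ and $\Gamma_1<\Gamma_2$, then $\Gamma_1<\gamma<\Gamma_2$ for some $\gamma\in\Gamma$.
\item[(S2)] A chain of at most $\kappa$ discs $D(\theta_i,B_i)$ has a common point $\theta\in\Omega$. Its intersection is therefore the disc $D(\theta,\bigcup B_i)$.
\item[(S3)] Every real number is the residue of an element of $\Omega$.
\end{itemize}

We call $f\in R$ \emph{stable} on a disc $D$ if it has no zero in $D$. In this case the elements $f(\zeta)$, $\zeta\in D$, are all equivalent under $\approx$, by Lemma \ref{stable}. So $f$ has a well defined value $\nu_D(f)$, and a well defined sign on $D\cap\Omega$, which we call its sign on $D$. We call $D$ \emph{admissible} if every $f\in R$ that is stable and positive on $D$ satisfies $f\ge 0$ in $T$.

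We now define admissible discs $D_i$ by transfinite recursion, each with a set of bounds $B_i$ containing $0$. Set $B_0=\nu(k^*)$ and $D_0=D(0,B_0)$. For a limit ordinal $i$ set $D_i=\bigcap_{j<i}D_j$ and $B_i=\bigcup_{j<i}B_j$.

Suppose that $D_i$ has been defined. If every nonzero element of $R$ is stable on $D_i$, we stop. Otherwise let $P_i\in R\setminus\{0\}$ be of least degree among the polynomials with a zero in $D_i$, and let $\theta_i$ be this zero. We normalize $P_i$ so that $P_i$ or $-P_i$ is monic and $P_i\ge0$ in $T$. If $P_i=0$ in $T$, we stop. Otherwise set
$$
G_i=\nu(K(\theta_i)^*),\qquad c_i=\nu(P_i'(\theta_i)).
$$
For every $n\in G_i$ with $n\ge c_i$ choose $u_{i,n}\in R$, of smaller degree than $P_i$, which is positive on $D_i$ and has value $n$. For $j\in\ZZ_{>0}$ we call the pair $(j,n)$
$$
\text{\emph{lower} if } u_{i,n}\notin o(P_i^j),\qquad
\text{\emph{upper} if } P_i^j\notin o(u_{i,n}),
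$$
and we call $n/j\in\Gamma$ the \emph{ratio} of the pair. We choose a value $\beta_i\in\Gamma$ for $P_i$, and a positive $w_i\in\Omega$ with $\nu(w_i)=\beta_i$, as follows.

\emph{Case I. Some pair is both lower and upper.} Let $\beta_i$ be its ratio, and set
\begin{gather*}
q_i=\min\{q\in\ZZ_{>0}\mid q\beta_i\in G_i\},\qquad u_i=u_{i,q_i\beta_i},\\
\lambda_i=\sup\{r\in\QQ\mid ru_i\le P_i^{q_i}\text{ in }T\}.
\end{gather*}
Take $w_i>0$ with $\st(w_i^{q_i}/u_i(\theta_i))=\lambda_i$.

\emph{Case II. No pair is both lower and upper.} Take $\beta_i\notin\QQ G_i$ greater than all ratios of lower pairs, greater than all elements of $c_i+B_i$, and less than all ratios of upper pairs. Take any $w_i>0$ of value $\beta_i$.

In both cases we set $B_{i+1}=B_i\cup\{\beta_i-c_i\}$ and
$$
D_{i+1}=D\bigl(\theta_i+w_i/P_i'(\theta_i),\,B_{i+1}\bigr).
$$
The $P_i$ are the \emph{jumping polynomials} of $T$.

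\begin{remark}
These definitions make sense for the following reasons.
\begin{itemize}
\item[1.] $D_0$ is admissible, and so is $D_i$ for a limit ordinal $i$. (See Lemma \ref{start}.)
\item[2.] The zero $\theta_i$ is unique and lies in $\Omega$, the polynomial $P_i$ can be normalized as stated, and the polynomials $u_{i,n}$ exist. (See Proposition \ref{minimal}.)
\item[3.] The choices in Cases I and II can be made, and $D_{i+1}\subset D_i$. (See Corollary \ref{choice}.)
\item[4.] $D_{i+1}$ is admissible. (See Proposition \ref{step}.)
\item[5.] The recursion stops at an ordinal less than $\kappa^+$. (See Theorem \ref{point}.)
\end{itemize}
\end{remark}

\section{Preliminary results}\label{preliminaries}

We begin with some rules for $O$ and $o$. They follow directly from the definitions and will be used without reference. The sets $O(b)$ and $o(b)$ are additive subgroups of $T$. If $a\in O(b)$ and $a'\in O(b')$, then $aa'\in O(bb')$. If $a\in O(b)$ and $b\in O(c)$, then $a\in O(c)$. In both statements the conclusion holds with $o$ as soon as one of the hypotheses does. If $a\notin o(b)$, then $a\ne0$ and $b\in O(a)$. Finally, $a\in o(a)$ only for $a=0$.

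\begin{lemma}\label{stable}
Suppose that $D$ is a disc, $\zeta,\zeta'\in D$ and $\xi\in C\setminus D$. Then $\zeta-\zeta'\prec\zeta'-\xi$. Consequently, if $f\in C[y]$ has no zero in $D$, then $f(\zeta)\approx f(\zeta')$.
\end{lemma}

\begin{proof}
Let $D=D(\theta,B)$. There is $b\in B$ with $\nu(\xi-\theta)\le b$, and then $\nu(\zeta'-\xi)\le b<\nu(\zeta-\zeta')$. Hence $\zeta-\xi\approx\zeta'-\xi$. Apply this to the linear factors of $f$.
\end{proof}

\begin{lemma}\label{transfer}
Suppose that $D$ is admissible, $g\in R$ is stable on $D$ and $h\in R$.
\begin{itemize}
\item[1)] If $h(\zeta)\prec g(\zeta)$ for all $\zeta\in D$, then $h\in o(g)$.
\item[2)] If $h$ is stable on $D$ and $\nu_D(h)\ge\nu_D(g)$, then $h\in O(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $g$ is positive on $D$. In 1), the polynomials $g\pm Nh$ are stable and positive on $D$ for every $N\in\ZZ_{>0}$. In 2), the same is true of $Ng\pm h$ for $N$ large, by Lemma \ref{stable}. So these polynomials are nonnegative in $T$.
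\end{proof}

\begin{lemma}\label{start}
The disc $D_0$ is admissible. The intersection of a chain of at most $\kappa$ admissible discs is an admissible disc.
\end{lemma}

\begin{proof}
The disc $D_0$ consists of the $\zeta\in C$ such that $|\zeta|<a$ for all positive $a\in k$. Let $f$ be stable and positive on $D_0$. Write $f=x^mg$ with $g\in R$ not divisible by $x$, and let $g_0\in k$ be the constant term of $g$. If $g_0=0$, then by Hensel's lemma $g$ has a monic factor congruent to $y^l$ modulo $x$, with $l\ge1$. The zeros of that factor lie in $D_0$, which is impossible. So $g_0\ne0$ and $g(\zeta)\approx g_0$ on $D_0$, which gives $g_0>0$. The element $g-g_0$ is nilpotent in $T$. It cannot satisfy $|g-g_0|\ge g_0$, since all powers of $g_0$ are positive. Thus $g>0$ and $f\ge0$ in $T$.

The intersection of a chain is a disc by (S2). A nonzero polynomial has finitely many zeros, so if it is stable on the intersection then it is stable on a member of the chain, with the same sign.
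\end{proof}

Part 3) of the next statement is the conductor property mentioned in the introduction.

\begin{proposition}\label{minimal}
Suppose that $D\subset D_0$ is a disc and that $P\in R\setminus\{0\}$ has least degree among the polynomials with a zero in $D$.
\begin{itemize}
\item[1)] $P$ has exactly one zero $\theta$ in $D$. It is simple, it lies in $\Omega$, and
\begin{equation}\label{linear}
P(\zeta)\approx P'(\theta)(\zeta-\theta)\quad\text{for all }\zeta\in D\setminus\{\theta\}.
\end{equation}
\item[2)] After multiplication by an element of $K^*$, the polynomial $P$ is monic and lies in $R$. With this normalization, $c=\nu(P'(\theta))$ is nonnegative.
\item[3)] With the same normalization, for every $n\in\nu(K(\theta)^*)$ with $n\ge c$ there is $u\in R$ with $\deg u<\deg P$ which is stable and positive on $D$ and has $\nu_D(u)=n$.
\end{itemize}
\end{proposition}

\begin{proof}
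Let $B$ be the set of bounds of $D$. Write $P=U\prod_{j=1}^l(y-\xi_j)$, where $\xi_j\in D$ and $U\in C[y]$ has no zero in $D$. By (S1) there is $e\in\Omega^*$ with $\nu(e)>B$ and $\xi_j-\xi_1\prec e$ for all $j$. For $s=1,2$ the point $\zeta_s=\xi_1+se$ lies in $D$, and $\zeta_s-\xi_j\approx se$. By Lemma \ref{stable}, $e\prec\zeta_s-\xi$ for every zero $\xi$ of $U$. Therefore
$$
P(\zeta_s)\approx U(\xi_1)(se)^l,\qquad P'(\zeta_s)/P(\zeta_s)\approx l/(se),
$$
and so $P'(\zeta_2)\approx 2^{l-1}P'(\zeta_1)$. But $P'$ is nonzero and has smaller degree than $P$, so it is stable on $D$. Hence $l=1$. The zero $\theta=\xi_1$ lies in $\Omega$ because $D$ and $P$ are invariant under conjugation. Formula (\ref{linear}) is Lemma \ref{stable} applied to $U$.

By minimality of the degree, $P$ is irreducible over $K$. Let $W$ be the convex hull of $k$ in $\Omega$. It is a valuation ring with maximal ideal $D_0\cap\Omega$, and $W\cap K=k[[x]]$. Since $K$ is complete, $V=W\cap K(\theta)$ is the only valuation ring of $K(\theta)$ over $k[[x]]$, and it is the integral closure of $k[[x]]$ in $K(\theta)$. As $\theta$ lies in the maximal ideal of $V$, its monic minimal polynomial lies in $R$ and is congruent to a power of $y$ modulo $x$. So $P'(\theta)=1$ if $\deg P=1$, and $P'(\theta)\in D_0$ otherwise. This proves 2).

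The dual of $k[[x]][\theta]$ under the trace form is $P'(\theta)^{-1}k[[x]][\theta]$, see \cite[Ch.~III, \S6]{Ser}, and this dual contains $V$. Hence
$$
P'(\theta)V\subset k[[x]][\theta].
$$
Given $n$ as in 3), choose a positive $a\in K(\theta)$ of value $n$. Then $a/P'(\theta)$ is bounded by an integer, so it lies in $V$. Thus $a=u(\theta)$ for some $u\in R$ with $\deg u<\deg P$, and $u$ is stable by the minimality of $\deg P$.
\end{proof}

\section{Properties of jumping polynomials}\label{properties}

Until Theorem \ref{point} we fix an ordinal $i$ such that $D_i$ is admissible, $P_i$ is defined, and $P_i>0$ in $T$. We drop the index $i$, so that $u_{i,n}$ becomes $u_n$, and we write $D^+$ for $D_{i+1}$.

If $a\in R$ is stable on $D$, then $\nu_D(a)=\nu(a(\theta))\in G$. By Lemma \ref{transfer}, two stable polynomials of the same value are each $O$ of the other. This applies in particular to $u_nu_m$ and $u_{n+m}$. Since $0\in B$, formula (\ref{linear}) gives $P(\zeta)\prec u_c(\zeta)$ on $D$, and hence
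\begin{equation}\label{small}
P\in o(u_c).
\end{equation}

\begin{lemma}\label{upper}
If $(j,n)$ is an upper pair, then $n/j>c+b$ for all $b\in B$. In particular, $n/j>c$.
\end{lemma}

\begin{proof}
Suppose that $n/j\le c+b$. By (\ref{linear}) we have $\nu(P(\zeta))>c+b$ for all $\zeta\in D$, so $P(\zeta)^j\prec u_n(\zeta)$ on $D$. Then $P^j\in o(u_n)$ by Lemma \ref{transfer}, and the pair is not upper.
\end{proof}

We now show that the comparisons made by $T$ are consistent. The proof is a subtractive Euclidean algorithm, and the statement is the counterpart of the theorem on two-generator monoids in \cite{EKMMW}. Proposition \ref{minimal} supplies the elements that make the subtractions possible.

\begin{proposition}\label{euclid}
Suppose that $(j,n)$ is lower, $(j',n')$ is upper and $n/j\ge n'/j'$. Then $n/j=n'/j'$, and some pair is both lower and upper.
\end{proposition}

\begin{proof}
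We know that $P^j\in O(u_n)$, that $u_{n'}\in O(P^{j'})$ and that $P^{j'}\ne0$ in $T$. We argue by induction on $j+j'$.

Suppose that $j=j'$, so that $n\ge n'$. If $n>n'$, then $u_n\in o(u_{n'})$. This gives $P^j\in o(P^j)$, which contradicts $P^j\ne0$. So the two pairs coincide.

Suppose that $j>j'$. By Lemma \ref{upper},
$$
n-n'\ge (j-j')n'/j'>(j-j')c\ge c,
$$
so $u_{n-n'}$ is defined. If $u_{n-n'}\in o(P^{j-j'})$, then $u_{n-n'}u_{n'}\in o(P^j)$ and hence $u_n\in o(P^j)$, which is false. So $(j-j',n-n')$ is lower. Its ratio is at least $n'/j'$, with equality if and only if $n/j=n'/j'$. The inductive hypothesis applied to $(j-j',n-n')$ and $(j',n')$ gives the statement.

Suppose that $j<j'$. By (\ref{small}) we have $P^{j'}\in o(u_nu_c^{j'-j})$. If $n+(j'-j)c\ge n'$, this gives $P^{j'}\in o(u_{n'})$, which is false. So $n'-n>(j'-j)c\ge c$, and $u_{n'-n}$ is defined. If $P^{j'-j}\in o(u_{n'-n})$, then $P^{j'}\in o(u_nu_{n'-n})$, and again $P^{j'}\in o(u_{n'})$. So $(j'-j,n'-n)$ is upper. Its ratio is at most $n/j$, with equality if and only if $n/j=n'/j'$. The inductive hypothesis applied to $(j,n)$ and $(j'-j,n'-n)$ gives the statement.
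\end{proof}

\begin{corollary}\label{choice}
The choices in Cases I and II can be made, and they have the following properties.
\begin{itemize}
\item[1)] $\beta>c+b$ for all $b\in B$. In particular, $\beta>c\ge0$.
\item[2)] Let $j\in\ZZ_{>0}$ and $n\in G$, $n\ge c$. If $j\beta>n$, then $P^j\in o(u_n)$. If $j\beta<n$, then $u_n\in o(P^j)$.
\item[3)] $D^+=\{\zeta\in C\mid \zeta-\theta\approx w/P'(\theta)\}$ is contained in $D$, and $P(\zeta)\approx w$ on $D^+$.
\item[4)] In Case I, $\lambda$ is a positive real number and $u>0$ in $T$.
\end{itemize}
\end{corollary}

\begin{proof}
In Case II let $\Gamma_1$ consist of $c+B$ and the ratios of all lower pairs. Let $\Gamma_2$ consist of all elements of $\QQ G$ that are greater than $\Gamma_1$. By Lemma \ref{upper} and Proposition \ref{euclid}, $\Gamma_2$ contains the ratios of all upper pairs. By (S1) we can take $\Gamma_1<\beta<\Gamma_2$, and then $\beta\notin\QQ G$.

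In Case I let $(j,n)$ be both lower and upper, with ratio $\beta$. Lemma \ref{upper} gives 1), so $q\beta>c$ and $u$ is defined. We have $j=lq$ for some $l$, and $u^l$ has the same value as $u_n$. If $P^q\in o(u)$ then $P^j\in o(u_n)$, and if $u\in o(P^q)$ then $u_n\in o(P^j)$. Both conclusions are false. So $u<NP^q$ and $P^q<Nu$ in $T$ for some $N$, which proves 4). The element $w$ exists by (S3).

In both cases the ratio of a lower pair is at most $\beta$ and the ratio of an upper pair is at least $\beta$; in Case I this is Proposition \ref{euclid}. This is a restatement of 2). Finally, 3) follows from 1) and (\ref{linear}).
\end{proof}

Next we compare the terms of an expansion in powers of $P$.

\begin{lemma}\label{terms}
Suppose that $a,b\in R$ are stable on $D$, that $j,j'\in\ZZ_{\ge0}$, and that $\nu_D(a)+j\beta>\nu_D(b)+j'\beta$. Then $aP^j\in o(bP^{j'})$.
\end{lemma}

\begin{proof}
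We may assume that $\min(j,j')=0$. If $j=j'=0$, apply Lemma \ref{transfer}.

If $j>0$, put $n=\max(c,\nu_D(b)-\nu_D(a))$. Then $j\beta>n$, so $P^j\in o(u_n)$ by Corollary \ref{choice}. Since $\nu_D(au_n)\ge\nu_D(b)$, we get $aP^j\in o(b)$.

If $j'>0$, put $n=\nu_D(a)-\nu_D(b)$. Then $n>j'\beta>c$, so $u_n\in o(P^{j'})$. Since $a\in O(bu_n)$, we get $a\in o(bP^{j'})$.
\end{proof}

\begin{proposition}\label{step}
The disc $D^+$ is admissible.
\end{proposition}

\begin{proof}
Let $f\in R$ be stable and positive on $D^+$. Since $\pm P$ is monic, there is an expansion
$$
f=\sum_j f_jP^j,\qquad f_j\in R,\quad \deg f_j<\deg P.
$$
Every nonzero $f_j$ is stable on $D$. Let $J$ be the set of indices for which $f_j\ne0$ and $\nu_D(f_j)+j\beta$ is minimal, and let $j_0=\min J$. Let $b$ be whichever of $\pm f_{j_0}$ is positive on $D$. Set
$$
\alpha_j=\st\left(\frac{f_j(\theta)w^j}{b(\theta)w^{j_0}}\right)\in\RR\setminus\{0\}\quad(j\in J),\qquad
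F(Z)=\sum_{j\in J}\alpha_jZ^j.
$$

We first show that $F(1)>0$. Consider the polynomial
$$
g(Z)=\frac{f\bigl(\theta+Zw/P'(\theta)\bigr)}{b(\theta)w^{j_0}}\in\Omega[Z].
$$
For a nonzero rational number $s$ the point $\theta+sw/P'(\theta)$ lies in $D$, and the value of $P$ there is $\approx sw$. So $\nu(g(s))\ge0$ and $\st(g(s))=F(s)$. By Lagrange interpolation, the coefficients of $g$ lie in the valuation ring of $\nu$ and $g$ reduces to $F$. As $C$ is algebraically closed and $F\ne0$, every root of $F$ is the residue of a root of $g$. A root $s\approx1$ of $g$ would give a zero of $f$ in $D^+$. Hence $F(1)\ne0$, and $F(1)=\st(g(1))$ is positive because $f$ is positive on $D^+$.

We now work in $T$. Put $m=bP^{j_0}$ and $h=\sum_{j\in J}f_jP^j$. Then $m\ge0$, and $f-h\in o(m)$ by Lemma \ref{terms}. So it is enough to find a positive rational number $\delta$ with $h\ge\delta m$.

In Case II we have $J=\{j_0\}$, because $\beta\notin\QQ G$. Since $F(1)>0$, it follows that $h=m$.

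In Case I the elements of $J$ have the form $j_0+lq$ with $l\ge0$. All sums below are over those $l$ for which $j_0+lq\in J$. The polynomials $a_l=f_{j_0+lq}u^l$ are stable on $D$ and have the same value as $b$. By Lemma \ref{transfer} there is $N$ such that $|a_l|\le Nb$ in $T$ for all $l$. Set
$$
H(Z)=\sum_l\st\bigl(a_l(\theta)/b(\theta)\bigr)Z^l\in\RR[Z].
$$
By the choice of $w$ we have $H(\lambda)=F(1)$. Fix a rational number $\delta$ with $0<2\delta<H(\lambda)$. Let $\epsilon\in(0,1)$ be a small rational number, and let $r$ be a positive rational number with $|r-\lambda|<\epsilon$. If $\epsilon$ is small enough then $H(r)>2\delta$, so that $\sum_lr^la_l-2\delta b$ is stable and positive on $D$. Since $D$ is admissible,
\begin{equation}\label{approx1}
\sum_l f_{j_0+lq}(ru)^l\ge2\delta b\quad\text{in }T.
\end{equation}
On the other hand, $(r-\epsilon)u\le P^q\le(r+\epsilon)u$ by the definition of $\lambda$. Hence $|P^{ql}-(ru)^l|\le l\epsilon(r+\epsilon)^{l-1}u^l$, and
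\begin{equation}\label{approx2}
\Bigl|\sum_l f_{j_0+lq}\bigl(P^{ql}-(ru)^l\bigr)\Bigr|\le \epsilon N\Bigl(\sum_l l(r+\epsilon)^{l-1}\Bigr)b.
\end{equation}
As $r+\epsilon<\lambda+2$, the right side of (\ref{approx2}) is at most $\delta b$ for $\epsilon$ small enough. Combining (\ref{approx1}) and (\ref{approx2}) and multiplying by $P^{j_0}$, we obtain $h\ge\delta m$.
\end{proof}

\begin{remark}
The first part of the proof shows that a nonzero $f\in R$ has a zero in $D^+$ if and only if $F(1)=0$. In Case II this never happens, so the recursion stops at the next step. In Case I it forces $\deg f\ge q\deg P$. If $k=\RR$, then $P^q-\lambda u$ attains this bound, and up to sign it can be taken as the next jumping polynomial. This is the binomial recursion of \cite{Kas}. For a general ordered field $k$ the number $\lambda$ need not lie in $k$, and the general formulation of section \ref{construction} is needed.
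\end{remark}

\begin{theorem}\label{point}
There is $\eta\in\Omega$ such that $f(\eta)>0$ for every $f\in R$ which is positive in $T$.
\end{theorem}

\begin{proof}
By Lemma \ref{start} and Proposition \ref{step}, all the discs $D_i$ that are defined for $i<\kappa^+$ are admissible. The polynomial $P_i$ has a zero in $D_i$, and by Corollary \ref{choice} it has none in $D_{i+1}$. So the $P_i$ are distinct. Since $|R|=\kappa$, the recursion stops at some $i<\kappa^+$.

Suppose that every nonzero element of $R$ is stable on $D_i$, and take any $\eta\in D_i\cap\Omega$. If $f>0$ in $T$, then $f$ is stable, and it is not negative on $D_i$ because $D_i$ is admissible. So $f(\eta)>0$.

Otherwise $P_i=0$ in $T$, and we take $\eta=\theta_i$. Let $f>0$ in $T$, and let $f_0$ be the remainder of $f$ on division by $P_i$. Then $f_0>0$ in $T$, so $f_0$ is a nonzero polynomial of smaller degree than $P_i$. It is therefore stable on $D_i$, and positive there as before. Thus $f(\eta)=f_0(\eta)>0$.
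\end{proof}

\section{Lifting of orderings and free $f$-rings}\label{lifting}

Let $A$ be a ring. A point $\alpha$ of the real spectrum $\Sper A$ is a prime ideal $\supp\alpha$ together with an ordering of $A/\supp\alpha$. We use the compactness of $\Sper A$ in the constructible topology, and the Tarski--Seidenberg principle; see \cite[Ch.~5 and 7]{BCR}. Let $T=A/I$ be an ordered ring. We say that $\alpha$ \emph{lifts} the ordering of $T$ if $g(\alpha)>0$ for every $g\in A$ that is positive in $T$. In this case $\supp\alpha\subset I$, and $A/\supp\alpha\to T$ is an order preserving surjection from an ordered domain.

If $0\le a\le b$ in $T$, then $a$ is nilpotent whenever $b$ is, and $a$ kills every element that $b$ kills. Also $a^2\le ab$. It follows that the nilpotent elements of $T$ form a convex prime ideal, and so do the zero divisors. We denote the preimages of these ideals in $A$ by $\pp\subset\qq$.

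\begin{theorem}\label{main}
Suppose that $A$ is a regular ring and $T=A/I$ is an ordered ring. If $\hgt\qq\le2$ or $\hgt\pp\le1$, then some point of $\Sper A$ lifts the ordering of $T$. In particular, this is always the case when $\dim A\le2$.
\end{theorem}

\begin{proof}
The ring $T$ embeds in $T_\qq$, and its ordering extends by giving $a/s$ the sign of $as$. A point of $\Sper A_\qq$ lifting the ordering of $T_\qq$ restricts to the required point of $\Sper A$. So we may assume that $A$ is a regular local ring with maximal ideal $\qq$.

If $\hgt\pp=0$, then $I=\pp=0$ and there is nothing to prove.

If $\hgt\pp=1$, then $\pp=\pi A$ because $A$ is factorial, and we may take $\pi\ge0$ in $T$. The ordering of $T$ induces an ordering of the residue field of the discrete valuation ring $A_\pp$. We order the fraction field of $A$ by giving $v\pi^j$, where $v$ is a unit of $A_\pp$, the sign of the residue of $v$. Let $g\in A$ be positive in $T$, and write $g=v\pi^j$ with $v\in A\setminus\pp$. Then $v>0$ in $T$, since otherwise $g\le0$. So the residue of $v$ is positive, and $g$ is positive in the ordering just defined.

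It remains to treat the case where $\pp=\qq$ has height 2. Then $T$ is Artinian, and the residue field $k$ of $A$ has characteristic zero because it is ordered. By Cohen's theorem $\hat A=k[[x,y]]$, and $T=\hat A/I\hat A$ is a quotient of $R=k[[x]][y]$. If $x=y=0$ in $T$, then $T=k$ and we are done. Otherwise we may assume that $x>0$ and $|y|\le x$ in $T$, after exchanging the variables and changing a sign.

By compactness it is enough to take finitely many $g_1,\dots,g_s\in A$ which are positive in $T$, and to find a homomorphism from $A$ to an ordered field under which they are all positive. Choose $N$ with $(x,y)^N\subset I\hat A$, and write $g_j=\tilde g_j+r_j$ with $\tilde g_j\in k[x,y]$ and $r_j\in(x,y)^{N+1}\hat A$. The polynomials
$$
2x+y,\quad 2x-y,\quad \tilde g_1-x^N,\ \dots,\ \tilde g_s-x^N
$$
are positive in $T$. By Theorem \ref{point} they are positive at some $\eta\in\Omega$. By the Tarski--Seidenberg principle we may take $\eta$ algebraic over $K=k((x))$.

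As in the proof of Proposition \ref{minimal}, the convex hull $V$ of $k$ in $K(\eta)$ is the integral closure of $k[[x]]$ in $K(\eta)$. So $V$ is a complete discrete valuation ring, and $\eta\in xV$ because $|\eta|<2x$. Substituting $\eta$ for $y$ therefore defines a homomorphism $\varphi:\hat A\to V$, and $\varphi(r_j)\in x^{N+1}V$. Thus $|\varphi(r_j)|<x^N<\varphi(\tilde g_j)$, and $\varphi(g_j)>0$ for all $j$.
\end{proof}

We turn to free $f$-rings. Since $f$-rings form a variety \cite{BP}, for every ring $A$ there is a universal ring homomorphism $A\to F(A)$ to an $f$-ring. The elements of $F(A)$ are built from elements of $A$ by the operations $+,\cdot,\vee,\wedge$. Hence each $t\in F(A)$ has a value $t(\alpha)\in A/\supp\alpha$ at every $\alpha\in\Sper A$.

Let $k$ be $\ZZ$ or an ordered field. The free $f$-algebra $F_k(n)$ is defined in the same way from $k[x_1,\dots,x_n]$, with the added requirement that the positive elements of $k$ be nonnegative. Let $\bar k$ denote the real closure of the fraction field of $k$. Each element of $F_k(n)$ defines a piecewise polynomial function on $\bar k^n$.

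\begin{theorem}\label{free}
Let $k$ be $\ZZ$ or an ordered field. The natural map from $F_k(n)$ to the ring of functions on $\bar k^n$ is injective if and only if $n\le2$. In particular, every ordered ring generated by two elements is formally real.
\end{theorem}

\begin{proof}
Let $n\le2$ and $A=k[x_1,\dots,x_n]$, and let $t\in F_k(n)$ be nonzero. There is a surjective homomorphism of $f$-rings from $F_k(n)$ to an ordered ring $T$ which does not kill $t$. The image of $A$ in $T$ is closed under $\vee$ and $\wedge$, because $T$ is totally ordered. So $T$ is a quotient of $A$. Nonzero elements of $k$ are not zero divisors in $T$, so $\qq\cap k=0$ and $\hgt\qq\le2$. Let $\alpha$ be the point given by Theorem \ref{main}. It induces the given ordering on $k$.

The map $A/\supp\alpha\to T$ preserves the order, hence also $\vee$ and $\wedge$. Therefore it sends $t(\alpha)$ to the image of $t$, and $t(\alpha)\ne0$. By the Tarski--Seidenberg principle, $t$ is nonzero at some point of $\bar k^n$. This proves injectivity.

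If $T$ is any ordered ring generated by two elements, the same argument with $k=\ZZ$ shows that $T$ is the image of an ordered domain under an order preserving homomorphism. So $T$ satisfies all identities of ordered fields.

The failure of injectivity for $n\ge3$ is shown in Example \ref{three}.
\end{proof}

Mah\'e's theorem \cite{Mah} states that for $n\le2$ every element of $PW(\RR^n)$ is a finite supremum of finite infima of polynomials. Combining it with Theorem \ref{free}, we obtain the answer to the question of the introduction.

\begin{corollary}
The map $\Phi_n:F_\RR(n)\to PW(\RR^n)$ is an isomorphism if and only if $n\le2$. \qed
\end{corollary}

For a ring $A$, let $PW(A)$ be the ring of piecewise polynomial functions on $\Sper A$. These are the functions that agree with an element of $A$ on each member of a finite cover of $\Sper A$ by closed constructible sets. By \cite[Theorem 3.3.1 of the arXiv version]{LMSS}, if $A$ is regular of dimension 2 then every element of $PW(A)$ is a finite supremum of finite infima of el\-e\-ments of $A$.

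\begin{corollary}
If $A$ is a regular ring of dimension 2, then $F(A)\to PW(A)$ is an isomorphism.
\end{corollary}

\begin{proof}
The map is surjective by the theorem just quoted. If $t\in F(A)$ is nonzero, then the proof of Theorem \ref{free} produces $\alpha\in\Sper A$ with $t(\alpha)\ne0$.
\end{proof}

\section{Main example}\label{main_example}

As we recalled in the introduction, three-generator examples are known from \cite{EKMMW}. We give a complete verification of one, so that Theorem \ref{free} does not depend on that paper. It also shows that in dimension 3 it is not enough for the sizes of the elements of $T$ to come from a valuation. The obstruction is a syzygy among three binomials, like the one which makes a jumping polynomial redundant in \cite[\S7]{Kas}. The binomials below are the equations of the curve $(t^3,t^4,t^5)$, and they are used in \cite{LSS} to study separating ideals.

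\begin{example}\label{three}
Let $k$ be an ordered field. Map $A=k[x,y,z]$ to $k[t]$ by
$$
x=t^6,\qquad y=t^8-t^9,\qquad z=t^{10}-3t^{11}.
$$
Let $\ord f$ be the order in $t$ of the image of $f$. Put $I=\{f\in A\mid\ord f\ge22\}$ and $T=A/I$. We have
\begin{align*}
Q_1&=y^2-xz=t^{17}+t^{18},\\
Q_2&=x^3-yz=4t^{19}-3t^{20},\\
Q_3&=z^2-x^2y=-5t^{21}+9t^{22}.
\end{align*}
There are twelve monomials of order at most 21. They span the same space as
$$
1,\ x,\ y,\ z,\ x^2,\ xy,\ xz,\ Q_1,\ x^3,\ Q_2,\ x^2y,\ Q_3.
$$
These elements have the distinct orders $0,6,8,10,12,14,16,17,18,19,20,21$, so they form a basis of $T$. Notice that 21 is not a sum of two positive numbers from this list.

Give a nonzero element of $T$ the sign of its lowest coefficient in $t$ if its order is less than 21, and the opposite sign if its order is 21. This makes $T$ an ordered vector space. Let $a,b$ be positive with $ab\ne0$. If one of them has order 0, then $ab$ has the order of the other one, and its lowest coefficient has the same sign. Otherwise none of $a,b,ab$ has order 21. In either case $ab>0$. So $T$ is an ordered ring, and its convex ideals are the images of the valuation ideals of $\ord$.

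The elements $x,y,z,Q_1,Q_2,Q_3$ are all positive in $T$. They are never all positive in an ordered field, because
$$
zQ_1+yQ_2+xQ_3=0
$$
in $A$. So no point of $\Sper A$ lifts the ordering of $T$. Moreover, the element
$$
(x\wedge y\wedge z\wedge Q_1\wedge Q_2\wedge Q_3)\vee0
$$
defines the zero function and is nonzero in $T$. Hence it is nonzero in $F_k(n)$ and in $F_\ZZ(n)$ for every $n\ge3$.
\end{example}

\section{More examples}\label{examples}

We first reverse a sign in the same way for a plane curve. This time the construction of section \ref{construction} finds a lifting.

\begin{example}
Map $\RR[x,y]$ to $\RR[t]$ by $x=t^4$, $y=t^6+t^7$, and let $T$ be the quotient by the elements of order at least 14. The orders that occur in $T$ are $0,4,6,8,10,12,13$, and the last one is attained by $y^2-x^3=2t^{13}+t^{14}$. Order $T$ by the sign of the lowest coefficient, reversed in order 13. As in Example \ref{three}, this is a ring ordering.

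Normalize $\nu(x)=1$. We have $P_0=y$, $\theta_0=0$ and $c_0=0$. The pair $(2,3)$ is both lower and upper, so $\beta_0=\frac32$, $q_0=2$, and $\lambda_0=1$ for $u_0=x^3$. Thus $D_1=\{\zeta\mid\zeta\approx x^{3/2}\}$.

Next we take $P_1=x^3-y^2$, which is positive in $T$. We have $\theta_1=x^{3/2}$, $G_1=\frac12\ZZ$ and $c_1=\frac32$. The largest ratio of a lower pair is $3$, and the smallest ratio of an upper pair is $\frac72$. So we are in Case II, and we may take any irrational $\beta_1$ between $3$ and $\frac72$. The recursion stops with $D_2$, and the point
$$
\eta=x^{3/2}-\frac{w_1}{2x^{3/2}}
$$
lifts the ordering of $T$.
\end{example}

The last two examples show that the remaining hypotheses of Theorems \ref{main} and \ref{free} are needed.

\begin{example}
Theorem \ref{main} fails without regularity. Let $A=\RR[x,y]/(y^2-x^3)$ and $T=A/(x,y)^2$. Order $T$ lexicographically with respect to the basis $1,-x,y$. Then $x<0$ in $T$, while $x(\alpha)\ge0$ for all $\alpha\in\Sper A$.
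\end{example}

\begin{example}
Theorem \ref{free} fails for rings without unit. Let $T=\RR x\oplus\RR y$, with $x^2=x$ and $xy=y^2=0$, ordered lexicographically with respect to the basis $x,y$. This is a totally ordered commutative algebra in which $x$, $y$, $2x^2-x$ and $y-2xy$ are positive. In an ordered field these four inequalities would give both $x>\frac12$ and $x<\frac12$.
\end{example}

\end{document}
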